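\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.} }
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Convergence in norm topologies of invariant measures for the 3D Navier-Stokes-Voigt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Ramos and Titi proved that, as the regularization length tends to zero, invariant measures of the three-dimensional Navier-Stokes-Voigt equations converge along a subsequence to a stationary statistical solution of the Navier-Stokes equations, for the weak topology of $H^1$. We prove that, for a force in $H^m$, $m\ge-1$, the convergence holds for the norm topology of $H^{m+2}$. This is all the regularity that the measures have, and nothing is assumed about the regularity of Navier-Stokes solutions. For $m=-1$ the domain may be any bounded open set. The moments of the $H^r$ norm converge for all orders below $2/r$ if $0<r\le1$, and below $2/(2r-1)$ if $1\le r\le m+2$. The limit is the marginal of a stationary law on Leray-Hopf solutions. The mean dissipation rate lies exactly at the end of this range, and we do not decide whether it converges. We show that the usual structure of the equations cannot give its convergence: there are a nonlinearity with the same cancellation and the same Sobolev estimates, and a steady force with finitely many modes, for which it fails.

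\bigskip
\noindent{\bf MSC:} 76D06, 76D05, 35Q30, 37L40, 76A10

\medskip
\noindent{\bf Keywords:} Navier-Stokes-Voigt, invariant measures, statistical solutions, energy equality, shell models.

\section{Introduction}

This paper concerns the long-time statistics of the Navier-Stokes-Voigt (NSV) equations
\begin{equation}\label{nsv0}
\partial_t(u-\alpha^2\Delta u)-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
posed either in a bounded open set $\Omega\subset\R^3$ with the no-slip condition, or in a periodic box with zero mean. The force $f$ is steady, the viscosity $\nu>0$ is fixed, and the length $\alpha>0$ will tend to zero. For $\alpha=0$ these are the Navier-Stokes equations (NSE).

The system goes back to Oskolkov \cite{Os}, and Cao, Lunasin and Titi \cite{CLT} suggested using it in simulations of turbulence. For fixed $\alpha$ it has a global attractor whose elements are as smooth as the force permits \cite{KT,KLT}. Computations with a shell model \cite{LRT} indicate that the Voigt term changes the small-scale statistics, in particular the fluctuations of the dissipation rate. One would like to know that these statistics become those of the NSE as $\alpha\to0$.

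Ramos and Titi \cite[Theorem 4]{RT} proved, for a smooth or periodic domain and $f\in L^2$, that any invariant measures $\mu_n$ of \eqref{nsv0} with $\alpha_n\to0$ have a subsequence converging to a stationary statistical solution of the NSE, a notion due to Foias \cite{F}. Their test functionals are bounded and continuous for the \emph{weak} topology of $H^1$. This determines the statistics of the energy and of any fixed finite set of modes. It does not determine the law of $\|\nabla u\|_{L^2}$, or of a velocity gradient at a point.

The later results known to us either use weak topologies or require a regular limit. Coti Zelati and Gal \cite{CG} proved that the NSV attractors converge to the weak attractor of the NSE. Berselli and Spirito \cite{BS} proved that limits of NSV solutions are suitable weak solutions. Bronzi and Rosa \cite{BR}, and Bronzi, Mondaini and Rosa \cite{BMR}, developed a convergence theory for measures on trajectories. Convergence of individual solutions in strong norms is known on time intervals where the NSE have a strong solution; see, e.g., \cite{BLS}.

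Our main result, Theorem \ref{main}, is the following. Let $f\in H^m$ with $m\ge-1$ an integer, and set
\begin{equation}\label{pr}
p_r=\frac2r\quad(0<r\le1),\qquad p_r=\frac{2}{2r-1}\quad(r\ge1).
\end{equation}
Then, along a subsequence, $\int\Phi\,d\mu_n\to\int\Phi\,d\mu$ for every $\Phi$ that is continuous for the \emph{norm} of $H^{m+2}$ and grows at most like $\|u\|_{H^r}^p$, where $r\le m+2$ and $p<p_r$. The space $H^{m+2}$ cannot be improved. In the setting of \cite{RT} it is $H^2$, and for a smooth force the convergence holds in $C^\infty(\overline\Omega)$. For $m=-1$ we need no regularity of the boundary. The limit $\mu$ is a Vishik-Fursikov stationary statistical solution in the sense of Foias, Rosa and Temam \cite{FRT}, and the statistics at several times converge as well.

The exponents $2/(2r-1)$ are those found for the NSE by Foias, Guillop\'e and Temam \cite{FGT} and by Duff \cite{Du}. Related bounds were used by Odasso \cite{Od} for stationary Galerkin approximations of the stochastic NSE. Crispo, Grisanti and Maremonti (see \cite{CGM}) used them to show that Leray's approximations converge in $L^p(0,T;H^1)$ for $p<2$. All these arguments rely on parabolic smoothing, which the NSV equations lack: an NSV solution is never smoother than its initial value. We replace it by two facts. NSV solutions are analytic in time uniformly in $\alpha$, and they forget their roughness on the time scale $\alpha^2$. Together with invariance, this controls all fluctuations whose frequency stays below $1/\alpha$. The rarer ones are controlled by a separate differential inequality.

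The statement that one would most like to have is the endpoint $r=1$, $p=2$, which says that the mean dissipation rates converge. It is equivalent to the energy equality for the limit (Proposition \ref{defect}). \emph{We neither prove nor disprove it for the Navier-Stokes nonlinearity.} We do disprove it in the class of nonlinearities to which our proof applies. Theorem \ref{sharp} gives a nonlinearity with the usual cancellation and Sobolev estimates, and a steady force, for which a fixed amount of energy is lost in the limit. In this class the exponents \eqref{pr} are optimal for all $r\le2$.

The example follows Tao's idea \cite{Tao} of building a cascade from quadratic gates with delays; Palasek \cite{Pa} recently gave a simpler blowup in a shell model with a time-dependent force. We need more than blowup. The energy must reach arbitrarily high frequencies with little loss, and this must recur under a steady force. We obtain it from a damped Toda lattice. Petrillo and Glimm \cite{PG}, who discuss the unforced problem, note that no autonomous system with the Navier-Stokes estimates was known to lose energy in this way. The preprint \cite{MT} announces the energy equality for limits of Leray's mollified equations. That is a different approximation, and we do not use the result.

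\section{Mathematical framework}

We refer to \cite{CF,Te} for the standard facts in this section. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_0^\infty(\Omega)^3$, or of the divergence-free trigonometric polynomials with zero mean. Their norms are $|u|$ and $\|u\|=|\nabla u|$. The Stokes operator is defined by $\langle Au,v\rangle=(\nabla u,\nabla v)$. It is positive and self-adjoint in $H$, with compact inverse and first eigenvalue $\lambda_1$. For $r\le2$ we write
\[
V_r=D(A^{r/2}),\qquad \|u\|_r=|A^{r/2}u|,
\]
so that $V_1=V$ and $V_{-1}=V'$. We fix an integer $m\ge-1$ and make the following standing assumption.
\begin{itemize}
\item If $m=-1$, then $f\in V'$, and $\Omega$ is a periodic box or any bounded open set.
\item If $m\ge0$, then $f\in H\cap H^m$, and $\Omega$ is a periodic box or a bounded domain with smooth boundary. In this case, for $r>2$, we let $V_r=V\cap H^r$ with the $H^r$ norm.
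\end{itemize}

Let $b(u,v,w)=\langle B(u,v),w\rangle=\int_\Omega(u\cdot\nabla v)\cdot w\,dx$. On every domain we have $V\subset L^6$, hence $V_{1/2}\subset L^3$ by interpolation. Therefore
\begin{equation}\label{B1}
b(u,v,w)=-b(u,w,v),\qquad \|B(u,v)\|_{-1/2}\le c\,\|u\|\,\|v\|.
\end{equation}
For $m=-1$ we use nothing else about $B$. For $m\ge0$ we also have $V_{3/2}\subset W^{1,3}$, so that
\begin{equation}\label{B2}
|B(u,v)|\le c\,\|u\|\,\|v\|_{3/2}.
\end{equation}
In that case we shall use, for integers $r\ge2$, the regularity of the Stokes problem, the product estimate and Agmon's inequality:
\begin{equation}\label{B3}
\begin{gathered}
\|A^{-1}\phi\|_r\le C|\phi|_{H^{r-2}}\quad(\phi\in H\cap H^{r-2}),\qquad |u|_{L^\infty}^2\le C\|u\|\,\|u\|_2,\\
\|A^{-1}B(u,v)\|_{r+1}\le C\big(|u|_{L^\infty}\|v\|_r+|v|_{L^\infty}\|u\|_r\big).
\end{gathered}
\end{equation}

By rescaling $u$, $t$ and $f$ we may take $\nu=1$. We assume $0<\alpha\le1$ and write \eqref{nsv0} as
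\begin{equation}\label{nsv}
(I+\alpha^2A)u'+Au+B(u,u)=f .
\end{equation}
We set $U=A^{-1}f\in V_{m+2}$ and $G=\|f\|_{-1}=\|U\|$. Constants denoted by $C$ may depend on $\Omega$, $f$ and the various indices. They never depend on $\alpha$, on the solution or on the measure.

A \emph{Leray-Hopf solution on $\R$} is a function $u\in L^\infty_{\rm loc}(\R;H)\cap L^2_{\rm loc}(\R;V)$, weakly continuous in $H$, that solves $u'+Au+B(u,u)=f$ in $V'$ in the sense of distributions, and satisfies
\begin{equation}\label{LH}
\tfrac12|u(t)|^2+\int_s^t\big(\|u\|^2-\langle f,u\rangle\big)\,dt'\le\tfrac12|u(s)|^2
\end{equation}
for almost every $s$ and all $t>s$. We recall two notions of solution, from \cite{FRT} and \cite{RT} respectively.

\begin{definition}\label{VF}
A Vishik-Fursikov stationary statistical solution is the law of $u(0)$ under a probability measure on trajectories that is invariant under time translations and is carried by Leray-Hopf solutions on $\R$.
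\end{definition}

\begin{definition}\label{SSS}
A strong stationary statistical solution is a Borel probability measure $\mu$ on $V$ such that
\begin{enumerate}
\item[(1)] $\int\|u\|^2d\mu<\infty$;
\item[(2)] $\int\langle f-Au-B(u,u),\Psi'(u)\rangle\,d\mu=0$ whenever $\Psi(u)=\psi((u,g_1),\dots,(u,g_k))$ with $\psi\in C^1$ and $g_i\in V$;
\item[(3)] $\int_{E_1\le|u|^2<E_2}(\|u\|^2-\langle f,u\rangle)\,d\mu\le0$ whenever $0\le E_1<E_2<\infty$.
\end{enumerate}
\end{definition}

\section{Energy budget and smoothing for the NSV model}

Equation \eqref{nsv} is an ordinary differential equation in $V$ with a polynomial vector field. The quantity $E_\alpha(u)=|u|^2+\alpha^2\|u\|^2$ satisfies
\begin{equation}\label{energy}
\frac{d}{dt}E_\alpha(u)=2\langle f,u\rangle-2\|u\|^2\le G^2-\|u\|^2\le G^2-\frac{E_\alpha(u)}{1+\lambda_1^{-1}} .
\end{equation}
The equality shows that solutions exist for all $t\in\R$, so they define a flow $S^\alpha(t)$ on $V$. Put $E_0=(1+\lambda_1^{-1})G^2$, and let $\cA_\alpha$ be the set of points whose complete trajectory satisfies $E_\alpha\le E_0$. Trajectories in $\cA_\alpha$ obey
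\begin{equation}\label{basic}
|u|^2\le E_0,\qquad \|u\|^2\le E_0\alpha^{-2},\qquad \int_t^{t+1}\|u\|^2\,dt'\le E_0+G^2 .
\end{equation}

For a solution $u$ we write
\[
v_j=\partial_t^j(u-U),\qquad B_j=\partial_t^jB(u,u)=\sum_{i=0}^j\binom ji B(\partial_t^iu,\partial_t^{j-i}u).
\]
Below, $\Lambda$ plays the role of a frequency, and $\Lambda_0=1+G^2$. Our first lemma is a uniform version of the classical time analyticity of NSE solutions \cite{CF,Te}.

\begin{lemma}\label{analytic}
There is $c_1>0$, independent of $\alpha$, with the following property. If $\Lambda\ge\Lambda_0$, $\|u(0)\|^2\le\Lambda$ and $\tau=c_1\Lambda^{-2}$, then
\[
\|v_j(t)\|\le C_j\Lambda^{2j+1/2}\qquad\text{for all } j\ge0 \text{ and } \tau\le t\le3\tau .
\]
\end{lemma}

\pf Let $M=A(I+\alpha^2A)^{-1}$. Since $\lambda^{3/4}/(1+\alpha^2\lambda)\le(\lambda/(1+\alpha^2\lambda))^{3/4}$, the spectral theorem gives, for ${\rm Re}\,t>0$,
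\[
\|e^{-tM}\phi\|\le\|\phi\|,\qquad \|e^{-tM}(I+\alpha^2A)^{-1}\phi\|\le({\rm Re}\,t)^{-3/4}\|\phi\|_{-1/2}.
\]
The function $v=u-U$ satisfies
\[
v(t)=e^{-tM}v(0)-t\int_0^1e^{-(1-\sigma)tM}(I+\alpha^2A)^{-1}B(U+v,U+v)(\sigma t)\,d\sigma .
\]
Consider the right side as a map on holomorphic functions from the sector $\{|\arg t|<\pi/4,\ |t|<4\tau\}$ into the complexification of $V$, with supremum norm at most $3\Lambda^{1/2}$. The first term is bounded by $2\Lambda^{1/2}$. By \eqref{B1}, the second is bounded by $C\tau^{1/4}\Lambda=Cc_1^{1/4}\Lambda^{1/2}$ and has Lipschitz constant $Cc_1^{1/4}$. For small $c_1$ the map is thus a contraction of this ball, and by uniqueness its fixed point extends $v$. Cauchy's estimates on discs of radius $\tau/2$ give the result. \qed

To pass from time derivatives to space derivatives, we rewrite \eqref{nsv} and its derivatives as
\begin{equation}\label{relax}
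\alpha^2v_j'+v_j=g_j,\qquad g_j:=-A^{-1}(B_j+v_{j+1}).
\end{equation}
We shall gain regularity along the indices
\[
\cI=\{1,\tfrac32\}\quad\text{if } m=-1,\qquad \cI=\{1,\tfrac32,2,3,\dots,m+3\}\quad\text{if } m\ge0 .
\]
Let $r_*$ be the largest of them, and let $r^+$ be the successor of $r$ in $\cI$. Note that $V_{r_*}$ is compactly embedded in $V_{m+2}$.

\begin{lemma}\label{gain}
Let $r\in\cI$, $r<r_*$ and $\Lambda\ge1$. Suppose that at some time $\|v_j\|_s\le C_j\Lambda^{s+2j-1/2}$ for all $j\ge0$ and all $s\in\cI$ with $s\le r$. Then at that time $\|g_j\|_{r^+}\le C_j'\Lambda^{r^++2j-1/2}$ for all $j\ge0$.
\end{lemma}

\pf Since $r\le m+2$ and $U\in V_{m+2}$, the assumed bounds also hold for $\partial_t^ju$.

Let $r=1$. By \eqref{B1}, $\|B_j\|_{-1/2}\le C\Lambda^{2j+1}$. Let $P$ be the spectral projection of $A$ onto the eigenvalues at most $\Lambda^2$. From $(I+\alpha^2A)v_{j+1}=-Av_j-B_j$ we get
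\[
\|Pv_{j+1}\|_{-1/2}\le\Lambda^{1/2}\|v_j\|+\|B_j\|_{-1/2},\qquad
\|(I-P)v_{j+1}\|_{-1/2}\le\Lambda^{-3/2}\|v_{j+1}\| .
\]
Hence $\|v_{j+1}\|_{-1/2}\le C\Lambda^{2j+1}$, and so $\|g_j\|_{3/2}\le C\Lambda^{2j+1}$.

Let $r=3/2$. Interpolating the last bound for $v_{j+1}$ with its bound in $V$ gives $|v_{j+1}|\le C\Lambda^{2j+3/2}$. By \eqref{B2}, $|B_j|\le C\Lambda^{2j+3/2}$. This is the required bound for $\|g_j\|_2$.

Let $r\ge2$. By \eqref{B3}, $|\partial_t^iu|_{L^\infty}\le C\Lambda^{2i+1}$, and then $\|A^{-1}B_j\|_{r+1}\le C\Lambda^{r+2j+1/2}$. Also $\|A^{-1}v_{j+1}\|_{r+1}\le C\|v_{j+1}\|_{r-1}\le C\Lambda^{r+2j+1/2}$. \qed

\begin{prop}\label{smooth}
Let $u$ be a trajectory in $\cA_\alpha$, and let $r\in\cI$.
\begin{enumerate}
\item[(a)] For all $j\ge0$ and $t\in\R$ we have $\|v_j(t)\|_r\le C\alpha^{1-2r-4j}$.
\item[(b)] Let $0<\epsilon<1$, $\Lambda_0\le\Lambda\le\alpha^{\epsilon-1}$ and $\tau=c_1\Lambda^{-2}$. If $\|u(-3\tau)\|^2\le\Lambda$, then
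\[
\|u(0)-U\|_r\le C_\epsilon\Lambda^{r-1/2}.
\]
\end{enumerate}
\end{prop}

\pf For $r=1$, (a) follows from \eqref{basic} and Lemma \ref{analytic}, applied from every initial time with $\Lambda=(\Lambda_0+E_0)\alpha^{-2}$. In particular $v_j$ is bounded in $V$ on the whole line, so \eqref{relax} gives
\begin{equation}\label{memory}
v_j(t)=\int_0^\infty e^{-\sigma}g_j(t-\alpha^2\sigma)\,d\sigma .
\end{equation}
Part (a) now follows by induction along $\cI$, from Lemma \ref{gain} and \eqref{memory}. The induction also shows that $\|g_j\|_r\le C\alpha^{1-2r-4j}$ on $\R$ for $r>1$.

For (b), let $\ell$ be the number of elements of $\cI$. We claim that, for the $i$-th element $r$ and all $j$,
\[
\|v_j(t)\|_r\le C\Lambda^{r+2j-1/2}\qquad\text{for } -2\tau+(i-1)\tau/\ell\le t\le0 .
\]
For $i=1$ this is Lemma \ref{analytic}. To go from $r$ to $r^+$, split \eqref{memory} at $\sigma=\tau/(\ell\alpha^2)$. The first part is bounded as required, by Lemma \ref{gain}. Since $\tau/\alpha^2\ge c_1\alpha^{-2\epsilon}$, the second part is at most
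\[
C\alpha^{1-2r^+-4j}\exp(-c_1\alpha^{-2\epsilon}/\ell)\le C_\epsilon .
\]
This proves the claim, and hence (b). \qed

Part (b) gives no information at frequencies above $1/\alpha$, and the bound in (a) is too crude to control the moments there. The next lemma fills this gap.

\begin{lemma}\label{large}
Let $m\ge0$, $r=m+2$ and $Y=\|u\|_r^{2/(2r-1)}$. Along every trajectory in $\cA_\alpha$,
\[
(r-\tfrac12)\alpha^2Y'+\tfrac12Y\le C(1+\|u\|^2)\qquad\text{whenever } Y>1/\alpha .
\]
\end{lemma}

\pf By Proposition \ref{smooth}(a), $u$ is a $C^1$ function with values in $V_r$. Put
\[
Q=\|u\|_r=Y^{r-1/2},\qquad \Theta=1+\|u\|^2,\qquad w=u+\alpha^2u'.
\]
Then $\alpha^2Q'+Q\le\|w\|_r$. Equation \eqref{nsv} takes the two forms
\begin{equation}\label{w}
(I+\alpha^2A)w=u+\alpha^2(f-B(u,u)),\qquad Aw=f-B(u,u)-\alpha^{-2}(w-u).
\end{equation}
We first show that
\begin{equation}\label{wr}
\|w\|_r\le\tfrac14Q+C\big(1+\|A^{-1}B(u,u)\|_r+\alpha^{1-r}\Theta^{1/2}+\alpha^{3/2-r}\Theta\big).
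\end{equation}
For $r=2$, the first form in \eqref{w} gives $\|w\|_2\le\alpha^{-1}\|u\|+|f|+|B(u,u)|$, which suffices. For $r\ge3$, the first form and \eqref{B1} give $\|w\|\le\|u\|+G+c\alpha^{1/2}\|u\|^2$. We apply \eqref{B3} to the second form, and use the interpolation inequality
\[
C\alpha^{-2}\|w-u\|_{r-2}\le\tfrac15\|w-u\|_r+C'\alpha^{1-r}\|w-u\| .
\]
Absorbing $\frac15\|w\|_r$ on the left yields \eqref{wr}.

Next let $a=(2r-1)/(2r-2)\in(1,3/2]$. By interpolation, using \eqref{B2} if $r=2$ and \eqref{B3} if $r\ge3$,
\[
\|A^{-1}B(u,u)\|_r\le C\|u\|^aQ^{2-a}.
\]
Put $\eta=(\Theta/Y)^{1/2}$, and note that $Q^{a-1}=Y^{a/2}$. When $Y>1/\alpha\ge1$, the four terms in the bracket in \eqref{wr} are at most $Q\eta$, $CQ\eta^a$, $Q\eta$ and $Q\eta^2$, respectively. By Young's inequality, $\|w\|_r\le\frac12Q+CQ\eta^2$. Thus $\alpha^2Q'/Q+\frac12\le C\Theta/Y$, and we multiply by $Y$. \qed

\section{Invariant measures for the NSV model}

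An invariant measure is a Borel probability measure $\mu^\alpha$ on $V$ preserved by $S^\alpha(t)$ for $t\ge0$, and hence for all $t\in\R$. By \eqref{energy}, $\limsup_{t\to\infty}E_\alpha(S^\alpha(t)u)\le E_0$ for every $u$. Invariance therefore implies $\mu^\alpha(E_\alpha>E_0)=0$, and so $\mu^\alpha(\cA_\alpha)=1$.

If a functional is bounded and uniformly Lipschitz in time along the trajectories in $\cA_\alpha$, then its time derivative has mean zero. Applying this to functions of $E_\alpha$ gives the balance known from \cite{RT}:
\begin{equation}\label{balance}
\int\psi(E_\alpha(u))\big(\|u\|^2-\langle f,u\rangle\big)\,d\mu^\alpha=0\qquad\text{for all continuous }\psi .
\end{equation}
Taking $\psi=1$ and using the Cauchy-Schwarz inequality,
\begin{equation}\label{mean}
\int\|u\|^2d\mu^\alpha=\int\langle f,u\rangle\,d\mu^\alpha\le G^2 .
\end{equation}

\begin{thm}\label{bounds}
The family of all invariant measures $\mu^\alpha$, $0<\alpha\le1$, is tight in the norm topology of $V_{m+2}$. Moreover,
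\begin{equation}\label{moments}
\int\|u\|_r^p\,d\mu^\alpha\le C_{r,p}\qquad\text{for } 0<r\le m+2,\quad 0<p<p_r .
\end{equation}
\end{thm}

\pf By invariance, $u(-3\tau)$ has the same law as $u(0)$. Hence Proposition \ref{smooth}(b) and \eqref{mean} give, for $r\in\cI$ and $\Lambda_0\le\Lambda\le\alpha^{\epsilon-1}$,
\begin{equation}\label{tail}
\mu^\alpha\big(\|u-U\|_r>C_\epsilon\Lambda^{r-1/2}\big)\le\mu^\alpha\big(\|u\|^2>\Lambda\big)\le G^2/\Lambda .
\end{equation}
Take $r=r_*$ and $\epsilon=1/2$, and fix $\Lambda\ge\Lambda_0$. If $\alpha\le\Lambda^{-2}$, then \eqref{tail} applies. If $\alpha>\Lambda^{-2}$, then Proposition \ref{smooth}(a) bounds $\|u-U\|_{r_*}$ on $\cA_\alpha$ in terms of $\Lambda$ alone. So there is $R=R(\Lambda)$ such that the set $\{\|u-U\|_{r_*}\le R\}$ has measure at least $1-G^2/\Lambda$ for every $\mu^\alpha$. This set is compact in $V_{m+2}$, which proves tightness.

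For $r\le1$, the bound \eqref{moments} holds even with $p=p_r$, by \eqref{mean} and $\|u\|_r\le|u|^{1-r}\|u\|^r$. Now let $m\ge0$, and let $Y$ be as in Lemma \ref{large}. By Proposition \ref{smooth}(a), the functional $(Y-1/\alpha)_+$ is bounded and uniformly Lipschitz in time on $\cA_\alpha$. Its derivative is $Y'1_{\{Y>1/\alpha\}}$ at almost every time, so Lemma \ref{large} and \eqref{mean} give
\[
\int_{Y>1/\alpha}Y\,d\mu^\alpha\le C .
\]
Thus $\mu^\alpha(Y>\Lambda)\le C/\Lambda$ for $\Lambda\ge1/\alpha$. By \eqref{tail}, $\mu^\alpha(Y>C_\epsilon\Lambda)\le G^2/\Lambda$ for $\Lambda_0\le\Lambda\le\alpha^{\epsilon-1}$, after enlarging $C_\epsilon$. In the remaining range $\alpha^{\epsilon-1}\le\Lambda\le1/\alpha$, monotonicity gives
\[
\mu^\alpha(Y>C_\epsilon\Lambda)\le G^2\alpha^{1-\epsilon}\le G^2\Lambda^{\epsilon-1},
\]
provided that $\alpha^{\epsilon-1}\ge\Lambda_0$. If this fails, then $\Lambda$ is bounded by a constant in that range. Altogether,
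\[
\mu^\alpha(Y>\Lambda)\le C_\epsilon\Lambda^{\epsilon-1}\qquad\text{for all }\Lambda\ge1 .
\]
Since $\epsilon$ is arbitrary, all moments of $Y$ of order less than one are uniformly bounded. For $1\le r\le m+2$, interpolation gives $\|u\|_r^{p_r}\le C(\|u\|^2+Y)$, and \eqref{moments} follows. \qed

\rmk For $m=0$, the proof of \eqref{moments} involves only the indices $1,\frac32,2$. It uses no property of $B$ other than \eqref{B1} and \eqref{B2}.

\section{Statistical approximation of the 3D Navier-Stokes equations}

We can now prove the main result.

\begin{thm}\label{main}
Let $m\ge-1$, let $\Omega$ and $f$ be as in Section 2, and give $X=V_{m+2}$ its norm topology. Let $\alpha_n\to0$, and let $\mu_n$ be an invariant measure of \eqref{nsv} with $\alpha=\alpha_n$. Then there are a subsequence and a Borel probability measure $\mu$ on $X$ with the following properties.
\begin{enumerate}
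\item[(i)] We have
\[
\lim_{n\to\infty}\int\Phi\,d\mu_n=\int\Phi\,d\mu
\]
for every continuous $\Phi:X\to\R$ such that $|\Phi(u)|\le C(1+\|u\|_r^p)$ for some $0<r\le m+2$ and $0<p<p_r$.
\item[(ii)] The measure $\mu$ is a Vishik-Fursikov stationary statistical solution. Its measure $\rho$ on trajectories can be chosen so that, for all times $t_1,\dots,t_k$, the law of $(S^{\alpha_n}(t_i)u)_{i\le k}$ under $\mu_n$ converges in $X^k$ to the law of $(u(t_i))_{i\le k}$ under $\rho$.
\item[(iii)] The measure $\mu$ is a strong stationary statistical solution.
\end{enumerate}
\end{thm}

\pf We start with the trajectories, by a standard compactness argument (compare \cite{CG,BR,BMR}). Let $\rho_n$ be the law of $t\mapsto S^{\alpha_n}(t)u$ under $\mu_n$. We regard it as a measure on the Polish space $C(\R;V')$, with locally uniform convergence. By \eqref{B1}, $\|B(u,u)\|_{-1}\le c\|u\|\,\|u\|_{1/2}$. So trajectories in $\cA_\alpha$ satisfy $\|u'\|_{-1}\le C(1+\|u\|^{3/2})$. By \eqref{basic} and the Arzel\`a-Ascoli theorem, they all lie in one compact subset of $C(\R;V')$. Along a subsequence, therefore, $\rho_n$ converges to a probability measure $\rho$, which is invariant under time translations.

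Every $u$ in the support of $\rho$ is a limit in $C(\R;V')$ of trajectories $u^n$ in $\cA_{\alpha_n}$. By \eqref{basic} and interpolation, $u^n\to u$ weakly in $L^2_{\rm loc}(\R;V)$ and strongly in $L^2_{\rm loc}(\R;V_{1/2})$. Also $u^n(t)\to u(t)$ weakly in $H$, locally uniformly in $t$. By \eqref{B1}, this is enough to pass to the limit in the nonlinear term. The Voigt term disappears because $\alpha_n^2Au^n\to0$ in $L^2_{\rm loc}(\R;V')$. Along a further subsequence, $E_{\alpha_n}(u^n(s))\to|u(s)|^2$ for almost every $s$. Then \eqref{energy} and lower semicontinuity give \eqref{LH}. Thus $\rho$ is carried by Leray-Hopf solutions with $|u|^2\le E_0$.

Let $\mu$ be the law of $u(0)$ under $\rho$. The joint laws in (ii) converge on $(V')^k$. Each of their marginals is $\mu_n$, so by Theorem \ref{bounds} they are tight on $X^k$. Borel subsets of $X^k$ are Borel in $(V')^k$, so they have only one limit point on $X^k$. This proves (ii), and also (i) for bounded $\Phi$. For general $\Phi$, the bound \eqref{moments} with an exponent between $p$ and $p_r$ gives uniform integrability. This proves (i).

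It remains to check Definition \ref{SSS}. Condition (1) follows from \eqref{mean} by truncation. Along a Leray-Hopf solution with $|u|^2\le E_0$, the function $\Psi(u(t))$ is absolutely continuous. Its derivative is $\langle f-Au-B(u,u),\Psi'(u)\rangle$, which is bounded by $C(1+\|u\|^2)$. Integrating over $0\le t\le1$ and with respect to $\rho$ gives (2).

For (3), let $\psi\ge0$ be bounded and Lipschitz, and let $R>0$. By \eqref{balance},
\[
\int\psi(E_{\alpha_n}(u))\big(\min\{\|u\|^2,R\}-\langle f,u\rangle\big)\,d\mu_n\le0 .
\]
We have $|\psi(E_{\alpha_n}(u))-\psi(|u|^2)|\le C\alpha_n\|u\|$. By \eqref{mean}, replacing $E_{\alpha_n}(u)$ with $|u|^2$ changes the integral by $O(\alpha_n)$. We let $n\to\infty$, using (i) with $r=p=1$, and then let $R\to\infty$. This gives
\[
\int\psi(|u|^2)\big(\|u\|^2-\langle f,u\rangle\big)\,d\mu\le0 .
\]
So the image of the finite signed measure $(\|u\|^2-\langle f,u\rangle)\,d\mu$ under $u\mapsto|u|^2$ is nonpositive, which proves (3). \qed

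\rmk The space $X$ is optimal. By Proposition \ref{smooth}(a), $u-U\in V_{r_*}$ almost surely for $\mu_n$, and by \eqref{tail} the same holds for $\mu$. Hence, for $m+2<r\le r_*$, all these measures give zero mass to $V_r$ unless $A^{-1}f\in V_r$.

\rmk Already for $m=-1$, the theorem gives convergence in the Wasserstein distance of order $p$ over $V$, for all $1\le p<2$. In particular the law of the dissipation rate converges. For $m=0$ the joint laws of the velocity at finitely many points and times converge. If $f$ is smooth, the measures are tight in every $H^k$, and the same subsequence converges in $C^\infty(\overline\Omega)$.

\rmk In \cite{RT}, condition (3) is derived from condition (2) by applying Fatou's lemma to the trilinear term, for which no integrable lower bound is given. The argument above avoids that step.

\section{The averaged energy budget in the limit}

For $\mu$ and $\rho$ as in Theorem \ref{main}, define the mean energy defect
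\[
D=\int\big(\langle f,u\rangle-\|u\|^2\big)\,d\mu\ge0 .
\]

\begin{prop}\label{defect}
We have $\lim_n\int\|u\|^2d\mu_n=\int\|u\|^2d\mu+D$. The following are equivalent:
\begin{enumerate}
\item[(a)] $D=0$;
\item[(b)] Theorem \ref{main}(i) also holds with $r=1$ and $p=2$;
\item[(c)] $\rho$-almost every solution satisfies \eqref{LH} with equality for almost all $s<t$.
\end{enumerate}
\end{prop}

\pf The formula follows from \eqref{mean} and Theorem \ref{main}(i), applied to $\langle f,u\rangle$. Given the convergence in law of $\|u\|^2$, the convergence of its means is equivalent to uniform integrability. Hence (a) and (b) are equivalent. The difference between the two sides of \eqref{LH} is nonnegative for almost every $(u,s,t)$ with $s<t$, and its $\rho$-mean is $(t-s)D$. By Fubini's theorem, (a) and (c) are equivalent. \qed

Theorem \ref{main} with $m=-1$, Proposition \ref{defect}, and the bounds \eqref{moments} for $r\le2$ hold for every bilinear operator satisfying \eqref{B1} and \eqref{B2}. We now show that in this class the exponents cannot be improved.

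\begin{thm}\label{sharp}
Let $\Omega=[0,2\pi]^3$ be periodic, and fix $1<r_0\le2$ and $p_0>p_{r_0}$. There is a trilinear form $\tilde b$ on $V$ such that $\tilde b(u,v,w)=-\tilde b(u,w,v)$ and
\begin{equation}\label{allest}
|\tilde b(u,v,w)|\le C\|u\|_{s_1}\|v\|_{1+s_2}\|w\|_{s_3}\qquad(s_i\ge0,\ \ s_1+s_2+s_3=\tfrac32),
\end{equation}
and there is a trigonometric polynomial $f$, with the following property. For every small $\alpha$, equation \eqref{nsv} with $\tilde b$ in place of $b$ has an invariant measure $\mu^\alpha$, carried by a periodic orbit, such that:
\begin{enumerate}
\item[(a)] if $\alpha_n\to0$ and $\mu^{\alpha_n}\to\mu$ on $V$, then for every $0<r\le1$
\[
\liminf_{n\to\infty}\int\|u\|_r^{p_r}\,d\mu^{\alpha_n}>\int\|u\|_r^{p_r}\,d\mu ;
\]
in particular $D>0$;
\item[(b)] $\int\|u\|_{r_0}^{p_0}\,d\mu^\alpha\to\infty$ as $\alpha\to0$.
\end{enumerate}
\end{thm}

The estimates \eqref{allest} include \eqref{B1} and \eqref{B2}. A solution that is continuous in $V$ satisfies the energy equality. So, by Proposition \ref{defect}, the limit trajectories in this example are singular with positive probability.

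\medskip
\noindent{\bf The equations.} We fix an integer $L\ge1$, to be chosen at the end, and an integer $K$ that is large in terms of $L$. For $k\ge K$ let
\[
N_k=4^k,\qquad c_k=N_k^{5/2}=32^k,\qquad \theta_k=N_k^2/c_k=2^{-k}.
\]
Let $T=10$ and $t_K=1/(100c_K)$. By uniform approximation of a smooth bump, we can choose a trigonometric polynomial $h_*(t)=h_0+{\rm Re}\sum_{j=1}^Jh_je^{2\pi ijt/T}$, with $h_0$ real, such that
\begin{equation}\label{kick}
\Big|\int_0^{t_K}h_*\,dt-\frac\pi2\Big|\le\frac1{100},\qquad |h_*|\le\frac1{100}\ \text{ on }[t_K,T].
\end{equation}

Our variables are the coefficients of $u$ along distinct orthonormal eigenfunctions of $A$. There are four groups.
\begin{itemize}
\item The \emph{clock} consists of $q\in\R$ and $\phi_0,\dots,\phi_J\in\mathbb C$. These $2J+3$ real variables share one eigenvalue $\lambda_*$. We take for $\lambda_*$ a large power of $5$, since the multiplicities of these eigenvalues are unbounded.
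\item The \emph{reservoir} $Z$ has eigenvalue $1$.
\item The \emph{main chain} consists of $x_k$ and $y_k$, $k\ge K$, with eigenvalue $N_k^2$.
\item The \emph{side chains} consist of $\xi_{k,i}$, $1\le i\le L$, with eigenvalues $N_{k,i}^2$. We put $\xi_{k,0}=x_k$ and $N_{k,0}=N_k$, and choose distinct even integers, not powers of $4$, with
\[
N_kN_{k,i}^{1/2}\le N_{k,i+1}\le2N_kN_{k,i}^{1/2}.
\]
Then $N_k^{2-2^{-i}}\le N_{k,i}\le4N_k^{2-2^{-i}}$. These variables are needed only for (b).
\end{itemize}
Define the linear functionals
\[
h=h_0q+{\rm Re}\sum_{j=1}^Jh_j\phi_j,\qquad s_k=e^{-k^2}\Big(\frac qk-{\rm Re}\,\phi_0\Big),\qquad \zeta_{k,i}=\frac{N_{k,i}}{N_k}\,\xi_{k,i},
\]
with $\zeta_{k,L+1}=0$. Let $F_{K-1}=hZ$, and $F_k=c_ky_k(y_k+s_k)$ for $k\ge K$. For $\alpha=0$ the system is
\begin{equation}\label{model}
\begin{aligned}
q'&=-\lambda_*q+\lambda_*(J+2)-\lambda_*\textstyle\sum_j|\phi_j|^2,\\
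\phi_j'&=-\lambda_*\phi_j+(\lambda_*+2\pi ij/T)\,q\phi_j,\\
Z'&=-Z+1-hx_K,\\
x_k'&=-N_k^2(1+\zeta_{k,1})x_k+F_{k-1}-F_k,\\
y_k'&=-N_k^2y_k+c_k(x_k-x_{k+1})(y_k+s_k),\\
\zeta_{k,i}'&=N_{k,i}^2\big(-\zeta_{k,i}+\zeta_{k,i-1}^2-\zeta_{k,i}\zeta_{k,i+1}\big).
\end{aligned}
\end{equation}
All other modes obey the unforced Stokes equation. The force consists of the two constant terms. For $\alpha>0$, each left side is multiplied by $1+\alpha^2\lambda$, where $\lambda$ is the eigenvalue of that variable.

The quadratic part of \eqref{model} is a sum of rotations $a'=-\omega\hat a$, $\hat a'=\omega a$ of pairs of variables $(a,\hat a)$, at rates $\omega$ that are linear in $u$. The pairs and their rates are as follows.
\[
\begin{array}{c|c}
(a,\hat a)&\omega\\ \hline
(q,{\rm Re}\,\phi_j),\quad(q,{\rm Im}\,\phi_j)&\lambda_*{\rm Re}\,\phi_j,\quad\lambda_*{\rm Im}\,\phi_j\\
({\rm Re}\,\phi_j,{\rm Im}\,\phi_j)&2\pi jq/T\\
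(Z,x_K)&h\\
(x_k,y_k),\quad(y_k,x_{k+1})&c_k(y_k+s_k)\\
(\xi_{k,i},\xi_{k,i+1})&N_{k,i+1}N_{k,i}^2N_k^{-1}\,\xi_{k,i}
\end{array}
\]
We define $\tilde b(u,v,w)$ as the sum, over this list, of $\omega(u)\big(\hat a(v)a(w)-a(v)\hat a(w)\big)$. It is antisymmetric in $v$ and $w$. The first three rows are finitely many terms, and the terms containing $s_k$ have summable coefficients. Each remaining term has a coefficient at most $CN^{5/2}$, where $N$ is the lowest frequency that it involves, and each variable occurs in a bounded number of these terms. H\"older's inequality for sequences now gives \eqref{allest}.

Without damping, side chains and the $s_k$, and with equal $c_k$, the main chain is the Toda lattice in Flaschka's variables \cite{Fl}. One may think of $x_k$ as the velocity of a ball, and of $-c_k^{-1}\log(y_k+s_k)$ as the gap between it and the next one. As in Newton's cradle, each ball hands almost all its velocity to the next. The clock strikes the first ball once per period, and viscosity reopens the gaps.

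\medskip
\noindent{\bf One period.} Fix $n>K$. We use the clock solution
\[
q=1,\qquad \phi_j=e^{2\pi ijt/T}\quad(j\ge1),\qquad \phi_0=\frac1n+i\sqrt{1-n^{-2}} .
\]
Then $h=h_*$ and $s_k=e^{-k^2}(1/k-1/n)$. Thus $s_n=0$, and $e^{-2k^2}\le s_k\le e^{-k^2}$ for $K\le k<n$. Since $s_n=0$, we may set $y_n=0$, together with all variables of index $k>n$ and all modes not listed above. What remains is a finite-dimensional system with $T$-periodic coefficients, in which $F_n=0$.

We call level $k$ \emph{quiet} if $|x_k|\le\theta_k/4$ and $|y_k|\le\frac23s_k$. Let $E=Z^2+\sum_k(x_k^2+y_k^2)$, and let $a_0=2$, $a_i=a_{i-1}^2+1$. Let $\cR_n$ be the nonempty compact convex set defined by
\[
E\le4,\qquad Z\ge\tfrac9{10},\qquad\text{all levels are quiet},\qquad 0\le\zeta_{k,i}\le a_i\quad(1\le i\le L).
\]

\begin{lemma}\label{cradle}
Let $\alpha=0$. Every solution starting in $\cR_n$ is in $\cR_n$ at time $T$. At that time all the defining inequalities are strict, except for $\zeta_{k,i}\ge0$ and the trivial one for $y_n$. Moreover, on some subinterval of $[0,1]$ of length $1/(24N_n^2)$ we have $x_n>1/3$ and $\zeta_{n,L}>\beta$, where $\beta>0$ depends only on $L$.
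\end{lemma}

\pf All the numerical inequalities below hold for $k\ge K$ when $K$ is large.

\smallskip
\emph{Step 1: bounds valid at all times.} The $\zeta_{k,i}$, $i\ge1$, remain nonnegative. Hence $\frac12E'\le Z-E$, and so $E<4$ for $t>0$. In particular $|x_k|,|y_k|,|Z|\le2$ and $|x_k-x_{k+1}|\le3$. By induction on $i$, $\zeta_{k,i}<a_i$ for $t>0$. So the damping coefficient of $x_k$ lies between $N_k^2$ and $6N_k^2$.

For $K\le k<n$, put $z_k=y_k+s_k$. Then
\begin{equation}\label{z}
z_k'=c_k(x_k-x_{k+1}-\theta_k)z_k+N_k^2s_k .
\end{equation}
The coefficient of $z_k$ is at least $-4c_k$, and $z_k(0)\ge s_k/3$. Therefore $z_k\ge\theta_ks_k/4\ge e^{-3k^2}$. Since $F_k=c_kz_k^2-c_ks_kz_k$, we also have
\begin{equation}\label{F}
|F_k-c_kz_k^2|\le1,\qquad F_k\ge-1,\qquad |F_k|\le1\ \text{ if }\ z_k\le e^{-k^2/2}.
\end{equation}
By \eqref{kick}, $|F_{K-1}|\le1$ on $[t_K,T]$.

\smallskip
\emph{Step 2: a trapping region.} Let $K\le j\le n$, and let $\frac23s_k\le\beta_k\le\theta_k/8$. As long as $|F_{j-1}|\le1$, the vector field points strictly into the box
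\[
|x_k|\le\theta_k/4\quad(j\le k\le n),\qquad |y_k|\le\beta_k\quad(j\le k<n).
\]
Indeed, in the box $|F_k|\le8^k/32$ for $k\ge j$, whereas the damping term at $|x_k|=\theta_k/4$ has size at least $8^k/4$. Also $c_k|x_k-x_{k+1}|\le\frac38N_k^2$, so
\begin{equation}\label{ydecay}
|y_k|'\le N_k^2\big(-\tfrac58|y_k|+\tfrac38s_k\big),
\end{equation}
which is negative at $|y_k|=\beta_k$. In particular, if the levels $k\ge j$ are quiet, they remain so while $|F_{j-1}|\le1$.

\smallskip
\emph{Step 3: the kick.} On $[0,t_K]$, equation \eqref{z} gives $z_K\le e^{3/100}(\frac53+N_K^2t_K)s_K\le2s_K$. So $|F_K|\le1$, and the levels above $K$ remain quiet. The vector $(Z,x_K)$ is rotated through the angle $\int_0^{t_K}h_*\,dt$, up to an error $O(N_K^2t_K)=O(2^{-K})$. By \eqref{kick}, $x_K(t_K)\ge3/4$.

\smallskip
\emph{Step 4: the collisions.} Let $\gamma_k=\frac34-3\sum_{K\le j<k}j^{-2}$, so that $\gamma_k\ge\frac23$. We construct times $t_K<\dots<t_n$, with $t_{k+1}-t_k\le20k^2/c_k$, such that
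\begin{equation}\label{ind}
x_k(t_k)\ge\gamma_k,\qquad\text{and the levels above $k$ are quiet at time }t_k .
\end{equation}
Step 3 is the case $k=K$. Assume \eqref{ind} for some $k<n$, and put
\[
a=\gamma_k-k^{-2}\in[\tfrac12,1],\qquad I(t)=\int_{t_k}^tc_kz_k^2\,dt' .
\]
Let $t_{k+1}$ be the first time after $t_k$ at which one of the following happens:
\[
I=a-k^{-2};\qquad t=t_k+20k^2/c_k;\qquad k+1<n\ \text{ and }\ z_{k+1}=e^{-(k+1)^2/2}.
\]
We shall exclude the last two. On $[t_k,t_{k+1}]$ we have $|F_{k+1}|\le1$, so the levels above $k+1$ are quiet. Integrate the equations for $x_k$ and $x_{k+1}$, using \eqref{F} and $F_{k-1}\ge-1$. With $\epsilon_k=4000k^22^{-k}$, we obtain
\begin{equation}\label{transfer}
x_k\ge\gamma_k-I-\epsilon_k,\qquad |x_{k+1}-I|\le\epsilon_k .
\end{equation}
Hence $x_k-x_{k+1}-\theta_k\ge a-2I$, and \eqref{z} gives $I''\ge2c_k(a-2I)I'$. Integrating, and using $z_k(t_k)\ge e^{-3k^2}$,
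\[
I'\ge c_k\big(e^{-6k^2}+2I(a-I)\big).
\]
This inequality has two consequences. First, splitting the integral below at $a/2$,
\[
c_k(t_{k+1}-t_k)\le\int_0^{a-k^{-2}}\frac{dI}{e^{-6k^2}+2I(a-I)}\le12k^2+4\log k<20k^2 .
\]
Second,
\[
c_k\int_{t_k}^{t_{k+1}}I\,dt\le\int_0^{a-k^{-2}}\frac{dI}{2(a-I)}\le\log k .
\]
If $k+1<n$, the coefficient of $z_{k+1}$ in its equation \eqref{z} is at most $32c_k(I+2\epsilon_k)$, by \eqref{transfer}. The integral of this bound over $[t_k,t_{k+1}]$ is at most $33\log k$. Therefore
\[
z_{k+1}\le k^{33}\big(\tfrac53+20k^2N_{k+1}^2/c_k\big)s_{k+1}\le2k^{33}e^{-(k+1)^2}<e^{-(k+1)^2/2}.
\]
It follows that $I(t_{k+1})=\gamma_k-2k^{-2}$. By \eqref{transfer}, $x_{k+1}(t_{k+1})\ge\gamma_{k+1}$, which completes the induction. Note that $t_n<1/2$.

\smallskip
\emph{Step 5: the last level.} While $x_n\ge0$ we have $x_n'\ge-6N_n^2x_n-1$. Since $x_n(t_n)\ge2/3$, it follows that $x_n>1/3$ on $[t_n,t_n+1/(12N_n^2)]$. Suppose that $\zeta_{n,i-1}\ge\delta>0$ on an interval. Then $\zeta_{n,i}'\ge N_{n,i}^2(\delta^2-(1+a_{i+1})\zeta_{n,i})$ there. So $\zeta_{n,i}\ge\delta^2/(2+2a_{i+1})$ after a delay of at most $N_{n,i}^{-2}\le N_n^{-3}$. We apply this $L$ times, starting from $\zeta_{n,0}=x_n$. Since $LN_n^{-3}\le1/(24N_n^2)$, this proves the last assertion of the lemma.

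\smallskip
\emph{Step 6: the return.} On $[t_K,T]$,
\[
\frac12\frac d{dt}\sum_k(x_k^2+y_k^2)+\sum_kN_k^2(x_k^2+y_k^2)\le|hZx_K|\le\frac4{100}.
\]
The integral of the second sum over $[1,5]$ is therefore less than $4$. So at some time in $[1,5]$ we have $|x_k|,|y_k|<4^{-k}\le\theta_k/8$ for all $k$. From then on Step 2 applies, with $j=K$ and $\beta_k=\theta_k/8$. It gives $|x_k(T)|<\theta_k/4$ and, by \eqref{ydecay},
\[
|y_k(T)|\le\tfrac35s_k+e^{-3N_k^2}<\tfrac23s_k\qquad(k<n).
\]
Finally $Z'\ge\frac{98}{100}-Z$ on $[t_K,T]$, so $Z(T)\ge\frac{98}{100}-3e^{-9}>\frac9{10}$. \qed

\noindent{\bf Proof of Theorem \ref{sharp}.} Fix $n>K$ and let $\alpha>0$. All the clock variables have the same eigenvalue, so the clock has the same solution as before, slowed down to the period $T_\alpha=(1+\alpha^2\lambda_*)T$. The same finite-dimensional reduction applies, and the $\zeta_{k,i}$, $i\ge1$, still remain nonnegative. The reduced system depends continuously on $\alpha\ge0$, and $\cR_n$ is compact. By Lemma \ref{cradle} there is $\bar\alpha_n>0$ such that, for $\alpha\le\bar\alpha_n$:
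\begin{itemize}
\item $T_\alpha\le11$, and the period map sends $\cR_n$ into itself;
\item each solution starting in $\cR_n$ has $x_n>1/4$ and $\zeta_{n,L}>\beta/2$ on a subinterval of $[0,1]$ of length $1/(24N_n^2)$.
\end{itemize}
By Brouwer's theorem the period map has a fixed point in $\cR_n$. Together with the clock, it gives a periodic orbit of the autonomous Voigt system.

We may assume that $\bar\alpha_n$ decreases strictly to zero. For $\bar\alpha_{n+1}<\alpha\le\bar\alpha_n$, let $\mu^\alpha$ be the time average over the orbit just found. Then $n=n(\alpha)\to\infty$ as $\alpha\to0$, and
\begin{equation}\label{event}
\mu^\alpha\big(x_n>\tfrac14,\ \zeta_{n,L}>\tfrac12\beta\big)\ge\frac1{264N_n^2}.
\end{equation}

Let $0<r\le1$ and $\Phi=\|u\|_r^{2/r}$. On the set in \eqref{event}, $\Phi\ge4^{-2/r}N_n^2$. For $R>0$, write $\Phi=\min\{\Phi,R\}+(\Phi-R)_+$. Letting $\alpha\to0$ along the given sequence, and then $R\to\infty$, we get
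\[
\liminf\int\Phi\,d\mu^\alpha\ge\int\Phi\,d\mu+\frac{4^{-2/r}}{264}.
\]
The integral on the right is finite, so this proves (a).

On the same set, $\|u\|_{r_0}\ge\frac12\beta N_nN_{n,L}^{r_0-1}\ge\frac12\beta N_n^{2r_0-1-2^{-L}}$. Hence
\[
\int\|u\|_{r_0}^{p_0}\,d\mu^\alpha\ge\frac{(\beta/2)^{p_0}}{264}\,N_n^{\,p_0(2r_0-1-2^{-L})-2}.
\]
Since $p_0(2r_0-1)>2$, we can choose $L$ so that the exponent is positive. This proves (b). \qed

\rmk Theorem \ref{sharp} is not a statement about the Navier-Stokes nonlinearity. It shows that a proof of $D=0$ for the NSV limit would have to use more than the cancellation property and the estimates \eqref{allest}. Even in this wider class, we leave open the endpoint $p=p_r$ for $r>1$, and the optimality of $p_r$ for $r>2$.

\end{document}
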